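\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Sp}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{On the existence of optimal hollow bars in torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the torsion energy, penalized by the measure of the set where the gradient does not vanish, attains its infimum. This amounts to asking whether the stiffest hollow bar with a given outer cross-section exists, or whether a composite does better. For light bars, in every dimension, the answer depends on whether the domain is its own Cheeger set; in particular existence fails in every polygon. For heavy bars in the plane, it depends on whether the anisotropy of the torsion function at its maximum point exceeds a universal constant. Apart from the equality cases, this settles both regimes for all smooth convex planar domains. We also prove that in every domain close to a ball a minimizer exists for all values of the penalization.
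\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with Lipschitz boundary. For $\Lambda>0$ we consider, following \cite{AGNT}, the penalized torsion functional
\[
\mathcal F_\Lambda(\psi)=\frac12\int_\Omega|\nabla\psi|^2\,dx-\int_\Omega\psi\,dx+\Lambda\,|\{\nabla\psi\ne0\}|,\qquad \psi\in H^1_0(\Omega).
\]
When $n=2$, $\psi$ is the stress function of a twisted bar, the regions where $\psi$ is constant are holes (see \cite{PW}), and $\Lambda$ is the price of the material. The functional is not weakly lower semicontinuous, and minimizing sequences may develop finer and finer holes. Our purpose is to determine when a minimizer exists.

It is convenient to put $\lambda=(2\Lambda)^{-1/2}$ and $\psi=u/\lambda$. Then $\lambda^2\mathcal F_\Lambda(\psi)$ becomes
\[
F_\lambda(u)=\frac12\int_\Omega|\nabla u|^2\,dx+\frac12|\{\nabla u\neq0\}|-\lambda\int_\Omega u\,dx,
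\]
and we study the set
\[
\E(\Omega)=\{\lambda>0:\ F_\lambda\text{ has a minimizer in }H^1_0(\Omega)\}.
\]
If $\lambda$ does not exceed the Cheeger constant $h(\Omega)$, then $u=0$ is a minimizer. Values of $\lambda$ slightly above $h(\Omega)$ describe light bars, and large values describe heavy bars.

In \cite{AGNT}, Amato, Gentile, Nitsch and Trombetti obtain a Saint-Venant inequality for $\mathcal F_\Lambda$ by rearranging the gradient. They single out existence as the main difficulty and prove it for balls. Paoli and Yang \cite{PY} do the same for Wulff shapes in the anisotropic setting.

The question also has a history in optimal design. The relaxation of the functional goes back to Kohn and Strang \cite{KS}, and related problems were studied numerically in \cite{GKR,KSW}. The same relaxed problem describes optimal thin rods, whose material concentrates, in convex domains and for small volume fractions, near the boundary of the Cheeger set \cite{BFLS}. Alibert, Bouchitt\'e, Fragal\`a and Lucardesi \cite{ABFL} asked whether homogenization occurs in these rods. They proved existence in some particular geometries, not all of them radial, and suggested that the general answer is related to whether the domain coincides with its Cheeger set. Bouchitt\'e and Bousquet \cite{BB} studied uniqueness, regularity and level sets for the relaxed problem, and its link with the Cheeger problem. To our knowledge, no general criterion for existence or non-existence was available.

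Our first theorem concerns light bars. We denote by $H$ the sum of the principal curvatures of the boundary.

\begin{theorem}\label{light}
Let $h=h(\Omega)$.
\begin{itemize}
\item[(a)] If $\Omega$ is not a Cheeger set of itself, then $\E(\Omega)\cap(h,h+\eps)=\emptyset$ for some $\eps>0$.
\item[(b)] If $\Omega$ is smooth, is its only Cheeger set, and $H<h$ on $\partial\Omega$, then $(h,h+\eps)\subset\E(\Omega)$ for some $\eps>0$.
\end{itemize}
\end{theorem}

Part (a) covers every polygon and every polytope, since cutting off a convex vertex lowers the ratio of perimeter to volume. For a smooth convex domain, (a) applies when $\max H>\Per(\Omega)/|\Omega|$ and (b) when $\max H<\Per(\Omega)/|\Omega|$.

For heavy bars the Cheeger set plays no role. Let $n=2$ and let $w\in H_0^1(\Omega)$ be the torsion function, $-\Delta w=1$. At a nondegenerate local maximum point $x_0$, the eigenvalues of $-D^2w(x_0)$ can be written as $(1\pm s)/2$ with $s\in[0,1)$. We call $s$ the \emph{anisotropy} of $w$ at $x_0$.

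\begin{theorem}\label{heavy}
There is a universal constant $s_*\in(0,1)$ such that the following holds for $\Omega\subset\R^2$.
\begin{itemize}
\item[(a)] If $w$ has a nondegenerate local maximum with anisotropy $s>s_*$, then $F_\lambda$ has no minimizer for any sufficiently large $\lambda$.
\item[(b)] If $\Omega$ is smooth and $w$ has exactly one critical point, which is nondegenerate and has anisotropy $s<s_*$, then $F_\lambda$ has a minimizer for all sufficiently large $\lambda$.
\end{itemize}
\end{theorem}

In a convex planar domain $w$ has exactly one critical point, and it is nondegenerate \cite{ML,CaF}. So Theorem \ref{heavy} decides every smooth convex domain with $s\ne s_*$. The constant $s_*$ comes from a free boundary problem in the whole plane: it is the only anisotropy for which the maximal curvature of the hole equals $1$. The main step in the proof is to show that this maximal curvature determines $s$.

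As an application, we extend the existence result of \cite{AGNT} to an open set of domains, in every dimension.

\begin{theorem}\label{ball}
If $\Omega\subset\R^n$ is smooth and sufficiently close to a ball in the $C^5$ topology, then $\E(\Omega)=(0,\infty)$.
\end{theorem}

This contrasts with the optimal mixture of two materials, where the ball is the only smooth domain with connected boundary that admits an unmixed optimal design \cite{MT,CD}. We also show that the criteria of Theorems \ref{light} and \ref{heavy} are independent. For heavy bars, being one's own Cheeger set is neither necessary nor sufficient for existence.

Section \ref{prel} collects the preliminary results. Theorems \ref{light} and \ref{heavy} are proved in Sections \ref{seclight} and \ref{secheavy}, and Section \ref{secappl} contains the applications.

\section{Notations and preliminaries}\label{prel}

We write $\omega_n$ for the volume of the unit ball and $\nu$ for the outer unit normal, and we fix $\alpha\in(0,1)$. Two domains are close in $C^k$ if one is the image of the other under a diffeomorphism that is $C^k$-close to the identity.

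\subsection{Cheeger sets}

The \textbf{Cheeger constant} of a bounded domain $K$ is $h(K)=\inf\{\Per(E)/|E|: E\subset K\}$, and the minimizers are its \textbf{Cheeger sets}. For a Lipschitz domain, $h(K)$ is also the infimum of $\int|\nabla u|/\int|u|$ over $C_c^\infty(K)$. A convex body has exactly one Cheeger set \cite{AC}. A convex body of class $C^2$ is its own Cheeger set if and only if $H\le\Per(K)/|K|$ on $\partial K$ \cite{G,ACC}.

\begin{definition}
A bounded connected domain $K$ of class $C^2$ is \textbf{strictly Cheeger} if it is its only Cheeger set and $H<h(K)$ on $\partial K$.
\end{definition}

\begin{lemma}\label{stable}
Every domain sufficiently close in $C^2$ to a strictly Cheeger domain is strictly Cheeger.
\end{lemma}

\begin{proof}
Let $K_j\to K$ in $C^2$ with $K$ strictly Cheeger. Let $C_j$ be any Cheeger set of $K_j$, and put $A_j=K_j\setminus C_j$ and $h_j=h(K_j)$. By compactness and lower semicontinuity, every $L^1$ limit of $C_j$ is a Cheeger set of $K$. Hence $|A_j|\to0$ and $h_j\to h(K)$. It suffices to show that $|A_j|=0$ for large $j$.

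Let $d=\dist(\cdot,\partial K_j)$ and $X=-\chi(d)\nabla d$, where $\chi(t)=1-\eta t$ on $[0,2r]$ and $\chi$ decreases smoothly to $0$ on $[2r,3r]$. If $\eta$ and $r$ are small, independently of $j$, then $\dv X\le h_j-\eta$ in $\{d<2r\}$, $|\dv X|\le C$, and $X=\nu$ on $\partial K_j$. Fix a smooth connected open set $G$ with $\{d\ge2r\}\subset G\subset\{d>r\}$ for large $j$. By the divergence theorem,
\begin{align*}
0&\ge\big(\Per(C_j)-h_j|C_j|\big)-\big(\Per(K_j)-h_j|K_j|\big)
\ge\int_{A_j}(h_j-\dv X)+\int_{\partial^*C_j}(1-|X|)\\
&\ge\eta|A_j\setminus G|-C|A_j\cap G|+\eta r\Per(A_j,G).
\end{align*}
The relative isoperimetric inequality gives $\Per(A_j,G)\ge c|A_j\cap G|^{1-1/n}$. Since $|A_j|\to0$, the claim follows.
\end{proof}

\subsection{The relaxed problem}

Let
\[
\varphi(\xi)=\begin{cases}|\xi|&|\xi|\le1,\\ \frac12(|\xi|^2+1)&|\xi|\ge1,\end{cases}
\qquad J_\lambda(u)=\int_\Omega\big(\varphi(\nabla u)-\lambda u\big)\,dx .
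\]
The function $\varphi$ is the convex envelope of the gradient term in $F_\lambda$, and $\inf F_\lambda=\min J_\lambda$ on $H^1_0(\Omega)$ \cite{KS,ET}. Its conjugate is $\varphi^*(\sigma)=\frac12(|\sigma|^2-1)_+$.

\begin{definition}
A function $u\in H^1_{\rm loc}(D)$ is a \textbf{solution} in the open set $D$, with parameter $\lambda>0$, if there is a field $\sigma$ with
\[
\sigma\in\partial\varphi(\nabla u)\ \text{ a.e.},\qquad-\dv\sigma=\lambda\ \text{ in }D .
\]
As in \cite{ABFL}, it is called \textbf{special} if $|\{0<|\nabla u|<1\}|=0$.
\end{definition}

By convex duality, the minimizers of $J_\lambda$ are the solutions that belong to $H_0^1(\Omega)$. Moreover $F_\lambda\ge J_\lambda$, with equality exactly when $|\{0<|\nabla u|<1\}|=0$. Therefore
\begin{equation}\label{equiv}
\lambda\in\E(\Omega)\quad\Longleftrightarrow\quad\text{there is a special solution in }H^1_0(\Omega).
\end{equation}

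For a solution $u$ we put
\[
g=(|\nabla u|^2-1)_+=2\varphi^*(\sigma),\qquad e=\sigma-\nabla u .
\]
Note that $|e|\le1$, that $e=0$ where $|\nabla u|\ge1$, and that $-\Delta u=\lambda+\dv e$. If $\sigma\in\partial\varphi(\xi)$ and $\hat\sigma\in\partial\varphi(\hat\xi)$, then $(\sigma-\hat\sigma)\cdot(\xi-\hat\xi)\ge0$, and equality forces $\sigma\in\partial\varphi(\hat\xi)$ and $\hat\sigma\in\partial\varphi(\xi)$. Hence
\begin{equation}\label{mono}
(\sigma-\hat\sigma)\cdot(\xi-\hat\xi)=0\ \text{ and }\ \max(|\xi|,|\hat\xi|)>1\quad\Longrightarrow\quad\xi=\hat\xi .
\end{equation}

We use two known regularity facts (see also \cite{BB}). Solutions are locally Lipschitz \cite{FFM}, and $g$ has a continuous representative \cite[Theorem 1.1]{CF}. In the open set $\{g>0\}$ we have $-\Delta u=\lambda$, and so
\begin{equation}\label{sub}
\Delta g=2|D^2u|^2\ge\frac{2\lambda^2}{n}\qquad\text{in }\{g>0\}.
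\end{equation}
In particular $g$ is subharmonic in $D$.

In an open set $V$ where $g=0$ we have $|\sigma|\le1$ and $\sigma\cdot\nabla u=|\nabla u|$. Thus $u$ locally minimizes $\int|Du|-\lambda\int u$ in $V$. By the coarea formula and lower semicontinuity,
\begin{equation}\label{level}
\text{each set }\{u>t\}\text{ minimizes }\Per(E)-\lambda|E|\text{ under compact perturbations in }V.
\end{equation}

\begin{definition}
A solution has the \textbf{plateau property} if it is locally constant in the interior of $\{g=0\}$.
\end{definition}

\begin{lemma}\label{plateau}
Special solutions have the plateau property.
\end{lemma}

\begin{proof}
Suppose that $g=0$ in a ball $V$ in which $u$ is not constant. Then $|\nabla u|\in\{0,1\}$ a.e.\ in $V$. By the coarea formula there is a level $t$ such that $\partial^*\{u>t\}$ meets $V$, and $u$ is differentiable with $|\nabla u|=1$ at $\mathcal H^{n-1}$-a.e.\ point of $V\cap\{u=t\}$.

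Let $t_j\downarrow t$, and use \eqref{level} and the regularity theory of almost minimal boundaries \cite[Part III]{M}. Near a point of $\partial^*\{u>t\}$, this boundary is a smooth hypersurface $S$ with mean curvature $\lambda$. The boundaries of $\{u>t_j\}$ are there normal graphs over $S$, with the same mean curvature and with heights $f_j>0$ tending smoothly to $0$. At a.e.\ point of $S$ the gradient of $u$ is a unit normal to $S$, so $f_j/(t_j-t)\to1$ a.e.

The functions $f_j$ solve linear equations whose coefficients converge to those of the Jacobi operator $\Delta_S+|A|^2$, where $A$ is the second fundamental form. By the Harnack inequality and Schauder estimates, $f_j/(t_j-t)$ converges locally in $C^2$ to a Jacobi field. So the constant $1$ is a Jacobi field. This is impossible, because $|A|^2\ge\lambda^2/(n-1)$.
\end{proof}

The next lemma is the nondegeneracy argument for the obstacle problem \cite{Ca}, applied to $g$.

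\begin{lemma}\label{nondeg}
Let $u$ be a solution with the plateau property in a ball $B_{3r}$. If $\int_{B_{3r}}g\le\omega_n\lambda^2r^{n+2}/n^2$, then $u$ is constant in $B_r$.
\end{lemma}

\begin{proof}
Suppose that $g(x_0)>0$ at some $x_0\in B_r$. By \eqref{sub}, the function $g-\lambda^2|x-x_0|^2/n^2$ is subharmonic in $\{g>0\}\cap B_r(x_0)$. It is positive at $x_0$ and nonpositive where $g=0$. Hence $g(x_1)>\lambda^2r^2/n^2$ at some $x_1\in\partial B_r(x_0)$. The mean value inequality in $B_r(x_1)$ contradicts the assumption. So $g=0$ in $B_r$.
\end{proof}

\begin{lemma}\label{closed}
Let $u_j$ be solutions in $D$ with the same parameter $\lambda$ and with the plateau property. If $u_j\rightharpoonup u$ in $H^1_{\rm loc}(D)$, then $u$ is a solution with the plateau property.
\end{lemma}

\begin{proof}
We may assume that $\sigma_j\rightharpoonup\sigma$ in $L^2_{\rm loc}$. For $0\le\eta\in C_c^\infty(D)$,
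\[
\int\eta\,\big(\varphi(\nabla u_j)+\varphi^*(\sigma_j)\big)=\int\eta\,\sigma_j\cdot\nabla u_j=\int u_j(\lambda\eta-\sigma_j\cdot\nabla\eta)\longrightarrow\int\eta\,\sigma\cdot\nabla u .
\]
Both terms on the left are lower semicontinuous. Fenchel's inequality then gives $\sigma\in\partial\varphi(\nabla u)$ and $\int\eta g_j\to\int\eta g$. If $g=0$ near $\overline{B_{3r}}$, Lemma \ref{nondeg} shows that $u_j$ is constant in $B_r$ for large $j$, and hence so is $u$.
\end{proof}

\subsection{Designs with one hole}

\begin{definition}
Let $K\subset D$ be the closure of a bounded $C^2$ domain. Let $u$ be continuous in $D$, constant on $K$, and of class $C^2$ in $D\setminus K$ up to $\partial K$. We call $(K,u)$ a \textbf{regular pair} with parameter $\lambda$ if $K$ is strictly Cheeger and
\[
\Per(K)=\lambda|K|,\qquad-\Delta u=\lambda\ \text{ and }\ |\nabla u|>1\ \text{ in }D\setminus K,\qquad\partial_\nu u=-1\ \text{ on }\partial K .
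\]
\end{definition}

If $u$ is constant on $\partial K$, with $\partial_\nu u=-1$ and $-\Delta u=\lambda$, then
\begin{equation}\label{unn}
\partial_{\nu\nu}u=H-\lambda\qquad\text{on }\partial K.
\end{equation}

\begin{lemma}\label{verify}
If $(K,u)$ is a regular pair, then $u$ is a special solution.
\end{lemma}

\begin{proof}
Since $h(K)=\lambda$, the coarea formula gives $\lambda\int_K\psi-\int_{\partial K}\psi\le\int_K|\nabla\psi|$ for $0\le\psi\in C^1(K)$. Adding a constant to $\psi$ changes neither side, so the inequality holds for all $\psi$. By the Hahn--Banach theorem there is a field $\sigma$ on $K$ with $|\sigma|\le1$ and $\int_K\sigma\cdot\nabla\psi=\lambda\int_K\psi-\int_{\partial K}\psi$. Extending it by $\nabla u$ outside $K$, we get $-\dv\sigma=\lambda$ in $D$.
\end{proof}

Now let $D$ be either a smooth bounded domain or $\R^n$. We say that $v$ is a \textbf{corrector} for $K$ if it is harmonic in $D\setminus K$, has zero flux through $\partial K$, and vanishes on $\partial D$ (at infinity, if $D=\R^n$). When $D=\R^n$ a corrector is $O(|x|^{1-n})$.

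\begin{lemma}\label{persist}
Let $(K_0,u_0)$ be a regular pair in $D$ with parameter $\lambda_0$ and with $\partial K_0$ smooth. Assume that $u_0=W_0+v_0$ outside $K_0$, where $-\Delta W_0=\lambda_0$ in $D$ and $v_0$ is a corrector. Let $B\Subset D$ be a neighbourhood of $K_0$.

For each $W$ close to $W_0$ in $C^5(\overline B)$ there are a set $K$, close to $K_0$ in $C^{2,\alpha}$, and a corrector $v$ for $K$, such that $u=W+v$ is constant on $\partial K$ and $\partial_\nu u=-1$ there. Both $K$ and $v$ are $C^1$ functions of $W$. If $-\Delta W$ is a constant $\lambda$, then $K$ is strictly Cheeger, $\Per(K)=\lambda|K|$, and $|\nabla u|>1$ in $B'\setminus K$, where $B'$ is a fixed neighbourhood of $K_0$.

If $D$ is bounded, the same holds, with continuous dependence, in all domains close to $D$ in $C^5$.
\end{lemma}

\begin{proof}
For small $f\in C^{2,\alpha}(\partial K_0)$, let $K_f$ be bounded by the normal graph of $f$. There is exactly one corrector $v$ for $K_f$ such that $W+v$ is constant on $\partial K_f$. Put $\Phi(f,W)=1+\partial_\nu(W+v)$, pulled back to $\partial K_0$. Transporting the problem to a fixed domain and using Schauder theory, one sees that $\Phi$ is a $C^1$ map into $C^{1,\alpha}(\partial K_0)$ and that it depends continuously on $D$, together with its derivative.

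By \eqref{unn}, the derivative in $f$ at $(0,W_0)$ is
\[
\mathcal Lf=\partial_\nu\dot v-(\lambda_0-H)f,
\]
where $\dot v$ is the corrector for $K_0$ such that $\dot v-f$ is constant on $\partial K_0$. Up to an operator of finite rank, $\mathcal L$ is the boundary operator of a coercive exterior Robin problem, so it is Fredholm of index zero. Since $\dot v$ has zero flux,
\[
-\int_{\partial K_0}f\,\mathcal Lf=\int_{D\setminus K_0}|\nabla\dot v|^2+\int_{\partial K_0}(\lambda_0-H)f^2 .
\]
As $H<\lambda_0$, the operator $\mathcal L$ is injective, hence invertible. The implicit function theorem gives $K$ and $v$.

If $-\Delta W=\lambda$, then $\Per(K)=-\int_{\partial K}\partial_\nu(W+v)=\lambda|K|$, and Lemma \ref{stable} applies. Finally, $\partial_\nu|\nabla u|=\lambda-H\ge c>0$ on $\partial K$, and $u$ is uniformly $C^{2,\alpha}$ near $\partial K$. This gives $|\nabla u|>1$ in a collar of fixed width.
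\end{proof}

\section{Proof of Theorem \ref{light}}\label{seclight}

We begin with the construction of thin-walled tubes. The domain is allowed to vary because this is needed for Theorem \ref{ball}.

\begin{prop}\label{thin}
Let $\Omega$ be smooth and strictly Cheeger. Let $\Omega_j$ be smooth domains converging to $\Omega$ in $C^5$, and let $\lambda_j>h(\Omega_j)$ with $\lambda_j\to h(\Omega)$. Then $\lambda_j\in\E(\Omega_j)$ for large $j$.
\end{prop}

\begin{proof}
Write $\Sigma=\partial\Omega_j$ and $\lambda=\lambda_j$. All constants are independent of $j$ for $j$ large, and $\lambda-H\ge c>0$ on $\Sigma$. We divide the proof into three steps.

\emph{Step 1: a wall on which $u$ rises by $\delta$.} Use the coordinates $(y,t)$, where $y\in\Sigma$ and $t$ is the distance from $\Sigma$. We look for $u$ whose level set $\{u=\tau\}$, for $0\le\tau\le\delta$, is the graph $t=T(y,\tau)$. Then
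\begin{equation}\label{grad}
|\nabla u|^2=\frac{1+|\nabla_yT|_T^2}{T_\tau^2},
\end{equation}
where $|\cdot|_T$ is the metric of the parallel hypersurface at distance $T$. The conditions $-\Delta u=\lambda$, $u=0$ on $\Sigma$, and $|\nabla u|=1$ on $\{u=\delta\}$ become
\[
LT:=T_{\tau\tau}+\Delta_\Sigma T=\lambda-H(y)+\mathcal R(T),\qquad T(y,0)=0,\qquad T_\tau(y,\delta)=1+\mathcal Q(T).
\]
Here $\mathcal Q(T)=(1+|\nabla_yT|_T^2)^{1/2}-1$ and $\mathcal R(T)=a(y,T,DT):D^2T+b(y,T,DT)$. The coefficients $a,b$ are smooth and vanish when $T=0$, $\nabla_yT=0$ and $T_\tau=1$.

Write $T=T_0+R$, where
\[
T_0=\tau-(\lambda-H(y))\Big(\delta\tau-\frac{\tau^2}2\Big).
\]
Then $T_0(y,0)=0$, $\partial_\tau T_0(y,\delta)=1$ and $LT_0=\lambda-H+O(\delta^2)$. We use the scaled norms
\[
\|R\|_k=\sum_{i=0}^k\delta^{i-k}\sup|D^iR|+\delta^\alpha[D^kR]_\alpha .
\]
If $R(y,0)=0$, comparison with the barriers $\delta\tau-\tau^2/2$ and $\tau$ gives $\sup|R|\le\delta^2\sup|LR|+\delta\sup|R_\tau(\cdot,\delta)|$. Schauder estimates on balls of radius $\delta$ then show that the mixed problem for $L$ is uniquely solvable, with
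\[
\|R\|_2\le C\big(\|LR\|_0+\|R_\tau(\cdot,\delta)\|_1\big)
\]
and $C$ independent of $\delta$.

On the ball $\|R\|_2\le1$, the functions $T$, $\nabla_yT$ and $T_\tau-1$ are $O(\delta)$ in the norm $\|\cdot\|_0$, while $\|D^2T\|_0$ and $\|\nabla_yT\|_1$ are bounded. Also $\|f_1f_2\|_1\le C\delta\|f_1\|_1\|f_2\|_1$. Hence on this ball $\mathcal R$ and $\mathcal Q$ are $O(\delta)$ in the norms $\|\cdot\|_0$ and $\|\cdot\|_1$ respectively, and have Lipschitz constants $O(\delta)$. For $\delta\le\delta_0$, the contraction principle gives a solution with $\|R\|_2\le C\delta$. After rescaling $\tau$ to $[0,1]$, it depends continuously on $\delta$.

\emph{Step 2: the inequalities.} Let $K_\delta$ be the part of $\Omega_j$ enclosed by the graph $t=T(y,\delta)$, and put $u=\delta$ on it. The set $K_\delta$ is within $C\delta$ of $\Omega_j$ in $C^2$. By Lemma \ref{stable} it is strictly Cheeger if $\delta_0$ is small. Moreover
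\[
\partial_\tau\big(1+|\nabla_yT|_T^2-T_\tau^2\big)=-2(\lambda-H)+O(\delta)<0,
\]
and the expression in brackets vanishes at $\tau=\delta$. By \eqref{grad}, $|\nabla u|>1$ in $\Omega_j\setminus K_\delta$.

\emph{Step 3: the choice of $\delta$.} The function $\Theta(\delta)=\Per(K_\delta)-\lambda|K_\delta|$ is continuous, and $\Theta(0^+)=(h(\Omega_j)-\lambda)|\Omega_j|<0$. On the other hand $\Theta(\delta_0)>0$ for large $j$. Otherwise the sets $K_{\delta_0}$, which stay at distance at least $\delta_0/2$ from $\partial\Omega_j$, would subconverge to a Cheeger set of $\Omega$ different from $\Omega$. So $\Theta(\delta)=0$ for some $\delta$, and then $(K_\delta,u)$ is a regular pair. Lemma \ref{verify} and \eqref{equiv} conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{light}]
Part (b) is Proposition \ref{thin} with $\Omega_j=\Omega$.

For (a), suppose that there are special solutions $u_j\in H_0^1(\Omega)$ with parameters $\lambda_j\downarrow h$, $\lambda_j>h$. The function $m(\lambda)=\min J_\lambda$ is finite and concave, hence continuous, and $m(h)=0$. Testing with small multiples of functions in $C_c^\infty(\Omega)$ shows that $m(\lambda)<0$ for $\lambda>h$. So $u_j\ge0$, $u_j\not\equiv0$, and $\int|\nabla u_j|\le\lambda_j\int u_j$. Moreover
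\[
m(\lambda_j)=\int_\Omega\big(\varphi(\nabla u_j)-\sigma_j\cdot\nabla u_j\big)=-\frac12\int_\Omega g_j,
\]
and thus $\int_\Omega g_j\to0$.

By Lemmas \ref{plateau} and \ref{nondeg}, for each connected $\Omega'\Subset\Omega$ the function $u_j$ is constant in $\Omega'$ when $j$ is large. The functions $u_j/\int u_j$, extended by zero, have total variation at most $\lambda_j$. They therefore converge in $L^1(\R^n)$, and the limit must be $\chi_\Omega/|\Omega|$. Lower semicontinuity gives $\Per(\Omega)/|\Omega|\le h$, so $\Omega$ is a Cheeger set of itself.
\end{proof}

\section{Proof of Theorem \ref{heavy}}\label{secheavy}

For large $\lambda$ the hole has size $1/\lambda$, and a blow-up leads to a problem in the whole plane. For $s\in[0,1)$ let
\[
q_s(x)=-\frac14\big[(1-s)x_1^2+(1+s)x_2^2\big].
\]
An \textbf{entire solution} with anisotropy $s$ is a solution $U$ in $\R^2$, with parameter $1$, such that $\nabla(U-q_s)\in L^2(\R^2)$. We put
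\[
\Sp=\{s\in[0,1):\ \text{some entire solution with anisotropy $s$ has the plateau property}\}.
\]
Most of this section is devoted to proving that $\Sp$ is an interval.

\subsection{Entire solutions}

We shall count nodal domains twice, by means of the following classical observation.

\begin{lemma}\label{nodal}
Let $Z$ be continuous in $\R^2$, and assume that all components of $\{Z\ne0\}$ are unbounded. Suppose that $2m\ge4$ segments issue from a zero of $Z$ and that, in cyclic order, they alternate between two types: on the first, $Z>0$ except at the vertex; on the second, $Z\le0$, and $Z<0$ at the free end. Then $Z$ changes sign at least $2m$ times on every circle surrounding the segments.
\end{lemma}

\begin{proof}
Continue each segment from its free end, within $\{Z\neq0\}$, until it reaches the circle. Paths of different types meet only at the vertex. If two paths of the same type met elsewhere, they would form a Jordan curve enclosing a path of the other type, which could then not reach the circle. So the paths are disjoint apart from the vertex, and they reach the circle in the same cyclic order.
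\end{proof}

The proof of the next statement follows the Rad\'o--Kneser--Choquet method for excluding critical points; see \cite{Al}.

\begin{prop}\label{concave}
For every $s\in[0,1)$ there is a concave entire solution.
\end{prop}

\begin{proof}
Let $\varphi_\eps=(1-\eps)\,\varphi*\rho_\eps+\eps|\xi|^2/2$, with a radial mollifier $\rho_\eps$. This function is smooth and uniformly convex, with bounded Hessian. For a suitable constant $c_\eps$, the function $\psi_\eps=\varphi_\eps-|\xi|^2/2-c_\eps$ is supported in $B_2$, and it is bounded uniformly in $\eps$. Write $q=q_s$ and minimize
\[
\int_{\R^2}\Big(\frac12|\nabla v|^2+\psi_\eps(\nabla q+\nabla v)\Big)dx
\]
among functions with $\nabla v\in L^2$. The integrand is convex in $\nabla v$. It is bounded below by $\frac14|\nabla v|^2-C\chi_{\{|\nabla q|\le R\}}$ for a large $R$ independent of $\eps$. So a minimizer $v$ exists, with $\|\nabla v\|_2\le C$, and $u=q+v$ is a smooth solution of $-\dv\nabla\varphi_\eps(\nabla u)=1$.

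For a unit vector $\xi$, the derivative $z=\partial_\xi u$ solves the uniformly elliptic equation $\dv(D^2\varphi_\eps(\nabla u)\nabla z)=0$. The local boundedness estimate for $z-\partial_\xi q(x_0)$ in $B_1(x_0)$ gives $|\nabla v(x_0)|\le C_\eps$ for all $x_0$. Hence $|\nabla u|>2$ outside a compact set. There $v$ is harmonic, and so $\nabla v$ and $D^2v$ tend to $0$ at infinity. It follows that, for each constant $c$, the function $z-c$ changes sign exactly twice on large circles.

Suppose that $\nabla z(x_0)=0$. By the Hartman--Wintner theorem \cite{HW}, at least four segments on which $z-z(x_0)$ has alternating signs issue from $x_0$. The nodal domains are unbounded by the maximum principle, and Lemma \ref{nodal} gives a contradiction. Thus $D^2u\,\xi$ never vanishes. Since $D^2u$ is negative definite near infinity, it is so everywhere.

As $\eps\to0$, a subsequence of these concave functions, normalized by constants, converges locally uniformly, and the gradients converge a.e.\ and locally boundedly. Passing to the limit in the subgradient inequality for $\varphi_\eps$, we find that the limit is an entire solution.
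\end{proof}

\begin{prop}\label{structure}
Let $s\in\Sp$. There is, up to a constant, only one entire solution $U_s$ with the plateau property. Normalize it by $\max U_s=0$ and let $K_s=\{U_s=0\}$. Then:
\begin{itemize}
\item[(i)] $U_s$ is concave and $K_s$ is a convex body with analytic boundary, symmetric about $0$;
\item[(ii)] outside $K_s$ we have $-\Delta U_s=1$, $|\nabla U_s|>1$ and $U_s\le-\dist(\cdot,K_s)$; this restriction of $U_s$ continues analytically across $\partial K_s$, where $\partial_\nu U_s=-1$;
\item[(iii)] $\Per(K_s)=|K_s|$ and $K_s$ is its only Cheeger set;
\item[(iv)] the maximal curvature $k(s)$ of $\partial K_s$ belongs to $[\frac12,1]$, and $(K_s,U_s)$ is a regular pair if $k(s)<1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $U$ have the plateau property and let $\hat U$ be given by Proposition \ref{concave}. The sets where $|\nabla U|\le1$ or $|\nabla\hat U|\le1$ have finite measure. So $\sigma-\hat\sigma$ is a divergence-free field in $L^2$, and $\int(\sigma-\hat\sigma)\cdot\nabla(U-\hat U)=0$. By \eqref{mono}, the two solutions have the same $g$, and $\nabla U=\nabla\hat U$ in $G=\{g>0\}$.

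As $R\to\infty$, $R^{-1}\nabla\hat U(Rx)\to\nabla q_s(x)$ in $L^2_{\rm loc}$, and by concavity the convergence is locally uniform. So $G$ contains the exterior of a disc. Since $g$ is subharmonic, $G$ has no bounded component. Hence $G$ is connected, and we may assume that $U=\hat U$ on $\overline G$.

Let $V$ be a component of $\R^2\setminus\overline G$. Then $U$ equals a constant $c$ on $\overline V$. Thus $\hat U=c$ on $\partial V$, and $\hat U\ge c$ in $V$ by concavity. If $\hat U\not\equiv c$ in $V$, some nonempty convex set $E=\{\hat U>t\}$ is compactly contained in $V$. By \eqref{level}, comparison with dilations of $E$ shows that $\tau\mapsto\tau\Per(E)-\tau^2|E|$ has a local minimum at $\tau=1$, which is false. So $U=\hat U$. This proves uniqueness and concavity, and uniqueness gives $U(-x)=U(x)$.

Write $K=K_s$. Outside $K$ the concave function $U$ is nowhere locally constant, so $\R^2\setminus K\subset\overline G$. The gradient of a concave function is continuous on the set where it exists. Hence $|\nabla U|\ge1$ a.e.\ outside $K$, and there $\sigma=\nabla U$ and $-\Delta U=1$. If $|K|=0$, then $-\Delta U=1$ in $\R^2$, which is incompatible with $|\nabla U|\ge1$ near a maximum point. So $K$ is a convex body, and the continuity of $g$ shows that $|\nabla U|\to1$ at $\partial K$.

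Concavity and the equation give $-I\le D^2U\le0$ outside $K$. Thus $\nabla U$ is Lipschitz up to $\partial K$, and $\partial K$ is of class $C^{1,1}$ with $\nu=-\nabla U$. By the hodograph method \cite{KN}, $\partial K$ is analytic and $U$ continues analytically across it. On each outer normal ray, $U$ is concave, analytic and not affine, with initial slope $-1$. This gives the inequalities in (ii).

The equation $-\dv\sigma=1$ gives $\Per(K)=|K|$. By \eqref{unn} the curvature of $\partial K$ equals $1+\partial_{\nu\nu}U\le1$, and (iii) follows from the facts recalled in Section \ref{prel}. Finally, by Blaschke's rolling theorem $K$ contains a disc of radius $1/k(s)$, so $1=h(K)\le2k(s)$.
\end{proof}

\subsection{The threshold}

\begin{lemma}\label{compact}
The set $\Sp$ is a compact subset of $[0,1)$, and $k$ is lower semicontinuous on it.
\end{lemma}

\begin{proof}
Let $s\in\Sp$, $\mu=(1-s)/2$, $d=\diam K_s$ and $v=U_s-q_s$. Since $-\Delta v=\dv e$ and $|e|\le\chi_{K_s}$,
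\[
\|\nabla v\|_2^2\le|K_s|=\Per(K_s)\le\pi d .
\]
On a diameter $I$ of $K_s$, the function $v=-q_s$ has second derivative at least $\mu$. The scale-invariant trace inequality gives
\[
c\,\mu^2d^4\le\min_{a\in\R}\frac1d\int_I|v-a|^2\le C\|\nabla v\|_2^2 .
\]
Hence $d\le C\mu^{-2/3}$. If $\mu$ is small, the disc of radius $1/(4\mu)$ centred at $x_0=(1/(2\mu),0)$ does not meet $K_s$, and $v$ is harmonic in it. Therefore
\[
1\le|\nabla U_s(x_0)|\le\frac12+C\mu\|\nabla v\|_2\le\frac12+C\mu^{2/3}.
\]
So $\mu$ is bounded below on $\Sp$, and $d$ and $\|\nabla v\|_2$ are bounded above.

Now let $s_j\in\Sp$ tend to $s$. Along a subsequence, $U_{s_j}$ converges weakly in $H^1_{\rm loc}$ and locally uniformly, and $K_{s_j}$ converges in the Hausdorff distance to some $K$. By Lemma \ref{closed}, $s\in\Sp$ and the limit function is $U_s$. It vanishes on $K$ and satisfies $U_s\le-\dist(\cdot,K)$, so $K=K_s$. A smooth convex body has curvature at most $\bar k$ if and only if it is the Minkowski sum of a convex set and a disc of radius $1/\bar k$. This property passes to Hausdorff limits, which proves the semicontinuity.
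\end{proof}

The following proposition is the heart of the argument.

\begin{prop}\label{inj}
The function $k$ is injective on $\Sp$.
\end{prop}

\begin{proof}
Suppose that $k(s)=k(\hat s)$ with $s\ne\hat s$. Move the two solutions by rigid motions so that each hole has a point of maximal curvature at the origin, with outer normal $(1,0)$. Call the results $(K,U)$ and $(\hat K,\hat U)$, and put $Z=U-\hat U$. Both holes lie in $\{x_1\le0\}$. We divide the proof into three steps.

\emph{Step 1: global behaviour.} The quadratic parts of $U$ and $\hat U$ have the same trace and different eigenvalues. So, near infinity, $Z$ is a nonzero harmonic quadratic form plus a function with bounded gradient. It changes sign exactly four times on large circles.

Moreover, $\{Z\ne0\}$ has no bounded component $V$. Otherwise, testing both equations with $Z\chi_V$ would give $(\sigma-\hat\sigma)\cdot\nabla Z=0$ a.e.\ in $V$. By \eqref{mono}, $\nabla Z=0$ in $V\setminus(K\cap\hat K)$. The same holds on $K\cap\hat K$, so $Z$ would vanish in $V$.

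\emph{Step 2: behaviour at the origin.} Write the two boundaries as $x_1=\gamma(x_2)$ and $x_1=\hat\gamma(x_2)$. They have the same curvature at $0$, and both curvatures are stationary there. So $\gamma$ and $\hat\gamma$ agree to third order.

Let $\tilde Z$ be the difference of the analytic continuations of $U$ and $\hat U$ from outside the holes. It is harmonic near $0$ and equals $Z$ for $x_1>0$. If $\gamma\equiv\hat\gamma$, then $\tilde Z$ has zero Cauchy data on a curve, so $Z\equiv0$ for $x_1>0$, contrary to Step 1. Hence
\[
\gamma-\hat\gamma=b\,x_2^m+O(x_2^{m+1}),\qquad b\ne0,\quad m\ge4 .
\]
Each solution vanishes on the boundary of its hole, with gradient $-\nu$. Since the slopes $\gamma'$ and $\hat\gamma'$ are $O(x_2)$, we get, along $\partial K$,
\[
\tilde Z=b\,x_2^m+O(x_2^{m+1}),\qquad\partial_1\tilde Z=O(x_2^m).
\]
Let $p$ be the leading homogeneous term of $\tilde Z$. The first relation gives $\deg p\le m$, and the second then gives $\partial_1p(0,x_2)\equiv0$. As $p$ is harmonic and nonzero, $p(0,x_2)\not\equiv0$. Therefore
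\[
p=b\operatorname{Re}(x_2+ix_1)^m .
\]
This polynomial changes sign $m\ge4$ times on an open half circle in $\{x_1>0\}$. So five short segments issue from $0$ into $\{x_1>0\}$ on which $Z$ has alternating strict signs. Exchanging the two solutions if necessary, we may assume that the signs are $+,-,+,-,+$.

\emph{Step 3: conclusion.} Suppose that $\hat K\not\subset K$, and take an interior point of $\hat K$ that is not in $K$. The segment joining it to $0$ lies in $\hat K$. On this segment $Z=U\le0$, and $Z<0$ at the free end. Together with the five previous segments it satisfies the assumptions of Lemma \ref{nodal}. Then $Z$ changes sign at least six times on large circles, contrary to Step 1.

Hence $\hat K\subset K$. Since $\Per(\hat K)/|\hat K|=1=h(K)$, the set $\hat K$ is a Cheeger set of $K$. So $\hat K=K$, which contradicts $b\ne0$.
\end{proof}

\begin{theorem}\label{threshold}
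There is $s_*\in(0,1)$ such that $\Sp=[0,s_*]$. Moreover $k(s)<1$ for $s<s_*$, and $k(s_*)=1$.
\end{theorem}

\begin{proof}
Let $\Sp_0=\{s\in\Sp:k(s)<1\}$. The function $U_0=-\frac14(|x|^2-4)_+$ shows that $0\in\Sp_0$ and $k(0)=\frac12$.

Let $s_0\in\Sp_0$. Up to a constant, $U_{s_0}-q_{s_0}$ is a corrector outside $K_{s_0}$, being harmonic with finite energy. Apply Lemma \ref{persist} with $D=\R^2$ and $W=q_s$, for $s$ near $s_0$. The resulting function $q_s+v$ has gradient of norm greater than $1$ outside its hole. Indeed, this holds near the hole by the lemma, far away because $\nabla v$ is uniformly bounded there, and in between by continuity. So we obtain a regular pair, and by Lemmas \ref{verify} and \ref{plateau} an entire solution with the plateau property. By uniqueness it is $U_s$. Thus $\Sp_0$ is open in $[0,1)$ and $k$ is continuous on $\Sp_0$.

Let $[0,s_*)$ be the component of $\Sp_0$ that contains $0$. By Lemma \ref{compact}, $s_*<1$ and $s_*\in\Sp$. Since $s_*\notin\Sp_0$ we have $k(s_*)=1$, and lower semicontinuity gives $k(s)\to1$ as $s\uparrow s_*$. So $k$ takes on $[0,s_*]$ every value in $[\frac12,1]$. By Proposition \ref{structure}(iv) and Proposition \ref{inj}, $\Sp$ has no other points.
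\end{proof}

\subsection{Bounded domains}

The next proposition holds in every dimension.

\begin{prop}\label{glue}
Let $(K_0,U)$ be a regular pair in $\R^n$ with parameter $1$ and with $\partial K_0$ smooth. Assume that $U-q$ is a corrector outside $K_0$, where $q$ is a negative definite quadratic form. Let $\Omega$ be a smooth domain whose torsion function $w$ has a single critical point $x_0$, with $D^2w(x_0)=D^2q$. If smooth domains $\Omega_j$ converge to $\Omega$ in $C^5$ and $\lambda_j\to\infty$, then $\lambda_j\in\E(\Omega_j)$ for large $j$.
\end{prop}

\begin{proof}
By Schauder estimates and Hopf's lemma, the torsion function $w_j$ of $\Omega_j$ has a single critical point $x_j\to x_0$, and $|\nabla w_j|\ge c|x-x_j|$ in $\Omega_j$. Put
\[
D_j=\lambda_j(\Omega_j-x_j),\qquad W_j(y)=\lambda_j^2\big[w_j(x_j+y/\lambda_j)-w_j(x_j)\big].
\]
Then $-\Delta W_j=1$ and $|\nabla W_j|\ge c|y|$ in $D_j$, $W_j$ is constant on $\partial D_j$, and $W_j\to q$ locally smoothly.

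Fix a ball $B$, centred at $0$, that contains $K_0$ in its interior. Let $p$ be harmonic in $2B$ with small supremum norm $\|p\|$. Lemma \ref{persist}, with $D=\R^n$ and $W=W_j+p$, gives a hole and a corrector $v_j(p)$. Outside $B$,
\[
|D^iv_j(p)|\le C_i|y|^{1-n-i},\qquad|v_j(p)-v_j(p')|\le C\|p-p'\|\,|y|^{1-n}.
\]
Let $\mathcal T(p)$ be the harmonic function in $D_j$ that equals $-v_j(p)$ on $\partial D_j$. By the maximum principle, its supremum norm and the Lipschitz constant of $\mathcal T$ are $O(\lambda_j^{1-n})$. So for large $j$ there is a fixed point $p_j$. Schauder estimates in $\Omega_j$ give $|\nabla p_j|\le C\lambda_j^{-n}$ in $D_j$.

The function $U_j=W_j+p_j+v_j(p_j)$ is constant on $\partial D_j$. For $|y|\ge R$, with $R$ large and fixed, $|\nabla U_j|\ge c|y|-C>1$. In $B_R$, outside the hole, $|\nabla U_j|>1$ by Lemma \ref{persist} and the convergence to $U$. Extending $U_j$ by a constant in the hole, we get a regular pair in $D_j$. Therefore, up to an additive constant, $\lambda_j^{-1}U_j(\lambda_j(x-x_j))$ is a special solution in $H^1_0(\Omega_j)$ with parameter $\lambda_j$.
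\end{proof}

\begin{proof}[Proof of Theorem \ref{heavy}]
Let $s_*$ be as in Theorem \ref{threshold}. Choose coordinates in which the maximum point is $0$ and $D^2w(0)=D^2q_s$. Part (b) follows from Proposition \ref{glue}, applied to $(K_s,U_s)$ with an additive constant adjusted.

For (a), suppose that there are special solutions $u_j\in H^1_0(\Omega)$ with parameters $\lambda_j\to\infty$. We show that $s\in\Sp$. Put $v_j=u_j-\lambda_jw$ and $N_j=\{|\nabla u_j|\le1\}$. Since $-\Delta v_j=\dv e_j$ and $|e_j|\le\chi_{N_j}$,
\begin{equation}\label{energy}
\|\nabla v_j\|_2^2\le|N_j|,\qquad\lambda_j^2\int_{N_j}|\nabla w|^2\le4|N_j| .
\end{equation}
As $\nabla w\ne0$ a.e., it follows that $|N_j|\to0$.

Fix $r$ such that $|\nabla w|\ge c|x|$ in $B_{2r}\Subset\Omega$, and let $m_j=|N_j\cap B_r|$. By \eqref{energy}, $|N_j\cap(B_{2r}\setminus B_r)|=o(\lambda_j^{-2})$. In $B_{2r}$ write $v_j=v_j'+v_j''$, with $v_j'\in H_0^1(B_{2r})$ and $v_j''$ harmonic. Then
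\[
\|\nabla v_j'\|_2^2\le m_j+o(\lambda_j^{-2}),\qquad\sup_{B_r}|\nabla v_j''|\le C\|\nabla v_j\|_2\to0 .
\]
Every planar set satisfies $\int_E|x|^2\ge|E|^2/(2\pi)$, and $\lambda_j|\nabla w|\le1+|\nabla v_j'|+|\nabla v_j''|$ on $N_j\cap B_r$. Hence
\[
c\,\lambda_j^2m_j^2\le\lambda_j^2\int_{N_j\cap B_r}|\nabla w|^2\le Cm_j+o(\lambda_j^{-2}).
\]
So $\lambda_j^2m_j$ is bounded, and then so is $\lambda_j\|\nabla v_j'\|_2$.

The functions $U_j(y)=\lambda_ju_j(y/\lambda_j)$ are special solutions with parameter $1$, and
\[
\nabla U_j(y)=\lambda_j\nabla w(y/\lambda_j)+\nabla v_j'(y/\lambda_j)+\nabla v_j''(y/\lambda_j).
\]
The first term tends to $\nabla q_s$ and the third to $0$, locally uniformly, while the second is bounded in $L^2(\R^2)$. After subtracting constants, a subsequence of $U_j$ converges weakly in $H^1_{\rm loc}(\R^2)$ to a function $U$ with $\nabla(U-q_s)\in L^2$. By Lemmas \ref{plateau} and \ref{closed}, $U$ is an entire solution with the plateau property. Thus $s\in\Sp$, that is, $s\le s_*$.
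\end{proof}

\section{Two applications}\label{secappl}

We first consider domains close to a ball, which by scaling we may take to be $B_1$.

\begin{proof}[Proof of Theorem \ref{ball}]
Suppose that $\Omega_j\to B_1$ in $C^5$ and $\lambda_j\notin\E(\Omega_j)$. Then $\lambda_j>h(\Omega_j)\to n$, and we may assume that $\lambda_j\to\lambda\in[n,\infty]$. Balls are strictly Cheeger, so the case $\lambda=n$ is excluded by Proposition \ref{thin}. The case $\lambda=\infty$ is excluded by Proposition \ref{glue}, with
\[
K_0=\overline{B_n},\qquad U=-\frac1{2n}\max(|x|,n)^2 .
\]
If $n<\lambda<\infty$, then
\[
K_0=\overline{B_{n/\lambda}},\qquad u_0=\frac\lambda{2n}\Big(1-\max\big(|x|,n/\lambda\big)^2\Big)
\]
is a regular pair in $B_1$, with zero corrector and with $|\nabla u_0|>1$ up to $\partial B_1$. Apply Lemma \ref{persist} in $\Omega_j$ with $W=\lambda_jw_j$, where $w_j$ is the torsion function of $\Omega_j$. Away from the hole the resulting functions converge to $u_0$ in $C^1$, up to the boundary. So for large $j$ they give regular pairs that vanish on $\partial\Omega_j$, and $\lambda_j\in\E(\Omega_j)$, a contradiction.
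\end{proof}

Next we compare the two regimes.

\begin{cor}
Among smooth convex planar domains all four behaviours occur:
\[
\begin{array}{l|c|c}
&\lambda\text{ slightly above }h(\Omega)&\lambda\text{ large}\\\hline
\text{domains close to a disc}&\text{existence}&\text{existence}\\
\text{squares with slightly rounded corners}&\text{non-existence}&\text{existence}\\
\text{long smoothed stadiums}&\text{existence}&\text{non-existence}\\
\text{eccentric ellipses}&\text{non-existence}&\text{non-existence}
\end{array}
\]
\end{cor}

\begin{proof}
The first line is Theorem \ref{ball}. Round the corners of a square symmetrically and at a small scale. Then the maximal curvature exceeds $\Per(\Omega)/|\Omega|$, while $s=0$ by symmetry.

The stadium $([-L,L]\times\{0\})+B_1$ has curvature at most $1$ and $\Per(\Omega)/|\Omega|=(4L+2\pi)/(4L+\pi)>1$. As $L\to\infty$ its torsion function converges locally smoothly to $(1-x_2^2)/2$, so the anisotropy at the centre tends to $1$. Fix $L$ such that it exceeds $s_*$. All these inequalities persist under a slight mollification of the support function, which produces a smooth domain.

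An ellipse with semiaxes $a>b$ has $s=(a^2-b^2)/(a^2+b^2)$, maximal curvature $a/b^2$, and $\Per(\Omega)/|\Omega|\le8/(\pi b)$. It suffices to take $a/b$ large.
\end{proof}

\begin{remark}
Our results do not decide the equality cases $\max H=\Per(\Omega)/|\Omega|$ and $s=s_*$, nor the intermediate values of $\lambda$ in domains far from a ball. In Theorem \ref{heavy}(b) smoothness is used to keep $\nabla w$ away from zero on the boundary, and corners would need a separate analysis. We do not know a closed formula for $s_*$.
\end{remark}

\end{document}
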